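\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,cite}
\usepackage[left=2.1cm, right=2.1cm, top=3cm]{geometry}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\vp{\varphi}
\def\n{\boldsymbol{n}}
\def\uu{\boldsymbol{u}}
\def\GG{\boldsymbol{G}}
\def\d{{\rm d}}
\def\ddt{\frac{\d}{\d t}}
\def\dt{\partial_t}
\def\div{\mathrm{div}\,}
\def\ov{\overline}
\def\R{\mathbb{R}}
\def\V{\mathcal{V}}
\def\cR{\mathcal{R}}
\def\cA{\mathcal{A}}

\begin{document}

\title[Cahn--Hilliard--Darcy system with mass source]
{A Short Proof of Strong Well-Posedness for \\ the Cahn--Hilliard--Darcy System with Mass Source}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Giorgini, Lam, Rocca and Schimperna showed that the Cahn--Hilliard--Darcy system with mass source and logarithmic potential has a unique global strong solution in two dimensions, and a local one in three. We give a short, self-contained proof. The chemical potential and the pressure are treated as one unknown, which solves a symmetric elliptic system. A time discretization that keeps the singular potential then leads to an ordinary Gronwall inequality. Our uniqueness argument also applies in three dimensions, where the question was left open.
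\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d=2,3$, be a smooth bounded domain. This paper concerns the Cahn--Hilliard--Darcy system
\begin{equation}
\label{CHD}
\begin{cases}
\uu+\nabla q=-\vp\nabla\mu,\\
\div\uu=S(\vp),\\
\dt\vp+\div(\uu\vp)=\Delta\mu+S(\vp),\\
\mu=-\Delta\vp+\Psi'(\vp),
\end{cases}
\quad\text{in }\Omega\times(0,T),
\end{equation}
for a velocity $\uu$, a pressure $q$, a phase variable $\vp$ and a chemical potential $\mu$. In models of tumor growth the mass source is $S(s)=-ms+h(s)$, with $m>0$ and $h\in C^2([-1,1])$. The free energy is
$$
E(\vp)=\int_\Omega\frac12|\nabla\vp|^2+\Psi(\vp)\,\d x,
$$
where, for $s\in[-1,1]$ and constants $0<\theta<\theta_0$,
\begin{equation}
\label{LOG}
\Psi(s)=F(s)-\frac{\theta_0}{2}s^2,\qquad
F(s)=\frac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big].
\end{equation}

Strong solutions with the potential \eqref{LOG} and no source were constructed in \cite{GGW,G}; see \cite{GOW} for a recent extension to Darcy--Forchheimer flows. A prescribed source with a regular potential is treated in \cite{JWZ}. Weak solutions to a multi-species version of \eqref{CHD} were obtained in \cite{FLRS}, under the analogue of the conditions that we impose here:
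\begin{equation}
\label{bc}
\begin{cases}
\partial_{\n}\vp=0,\quad q=0,\quad \partial_{\n}\mu-(\uu\cdot\n)\vp=0 &\text{on }\partial\Omega\times(0,T),\\
\vp(\cdot,0)=\vp_0 &\text{in }\Omega,
\end{cases}
\end{equation}
with $\n$ the outer unit normal. For \eqref{CHD}--\eqref{bc}, Giorgini, Lam, Rocca and Schimperna \cite{GLRS} established global existence and uniqueness of strong solutions if $d=2$, and local existence if $d=3$. Their method was adapted to another boundary condition and another potential in \cite{Sch}. Our purpose is to give a simpler proof of both theorems of \cite{GLRS}. One hypothesis there contains a misplaced factor $|\Omega|$; we replace it by the necessary and sufficient condition for global existence (see Remark~\ref{rem:S}).

The difficulty is to bound $\nabla\mu$ and $\uu$ in $L^\infty(0,T;L^2(\Omega))$. In \cite{GLRS} the estimates are designed for a regularized potential, so the bound $|\vp|\le1$ is not available. The $H^2$ norm of $\mu$ is reached through three elliptic problems and involves the $L^\infty$ norms of $\vp$, $\nabla\vp$ and $q$. The critical term then splits into seven, which are handled with the Br\'ezis--Gallouet--Wainger inequality and a logarithmic Gronwall lemma. Our proof rests instead on three points.
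\begin{itemize}
\item[(i)] The pair $U=(\mu,q)$ solves a symmetric elliptic system in $H^1(\Omega)\times H^1_0(\Omega)$ with coefficient matrix
$\left(\begin{smallmatrix}1+\vp^2&\vp\\ \vp&1\end{smallmatrix}\right)$, and the coupled condition in \eqref{bc} is its natural boundary condition. Two test functions give an $H^2$ estimate in which $\vp$ enters only through $\|\nabla\vp\|_{L^4(\Omega)}$.
\item[(ii)] We discretize in time and keep the singular potential. Thus $|\vp|\le1$ throughout, and neither $S$ nor $\vp_0$ has to be modified. The critical term is estimated in one line, namely \eqref{crit2}, and no logarithm appears. This also supplies the approximation procedure, which is only indicated in \cite{GLRS}.
\item[(iii)] We compare two solutions in a dual norm with the zero-order weight $(1-\vp_1^2)(1-\vp_2^2)$. This requires no bound on $\Psi''(\vp_i)$ or $\Psi'''(\vp_i)$, although the two masses may differ. It therefore gives uniqueness for $d=3$ as well.
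\end{itemize}

By (i), the system behaves like a Cahn--Hilliard equation with non-degenerate mobility, and the closest work in method is that of Conti, Galimberti, Gatti and Giorgini \cite{CGGG} on the scalar, mass-conserving equation. From it we take the idea of avoiding logarithms by an $L^4$--$L^4$ elliptic estimate, combined with the $H^2$ bound on $\vp$ found in \cite{GGW}. Solution-dependent dual norms go back to Barrett and Blowey \cite{BB} and are also used in \cite{CGGG}. The pressure equation \eqref{press} and the functional $J$ below come from \cite{GLRS}. The scheme is the convex splitting of \cite{ES,Eyre}, used for Hele-Shaw flows in \cite{Wise} and for the logarithmic potential in \cite{CWWW}; see \cite{ADG} for an existence proof by a related discretization. That $1-s^2$ cancels $F''(s)$ is familiar from degenerate mobilities \cite{EG}. Our contribution is to apply these tools to the pair $(\mu,q)$, directly on the scheme, and to introduce the weight in (iii). No result of the papers just mentioned is assumed.

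Section~\ref{S2} lists the classical facts that we use. Section~\ref{S3} contains the assumptions and two elliptic lemmas. The two-dimensional theorem is proved in Section~\ref{S4} and the three-dimensional one in Section~\ref{S5}.

\section{Mathematical Setting}
\label{S2}

\subsection{Function spaces}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\ov f$ for the mean of $f$. The domain is omitted from norms. We set
$$
\V=H^1(\Omega)\times H^1_0(\Omega),
$$
with typical elements $U=(\mu,q)$ and $V=(\eta,r)$. By Poincar\'e's inequalities,
\begin{equation}
\label{poin}
\|\mu-\ov\mu\|\le C\|\nabla\mu\|,\qquad \|q\|\le C\|\nabla q\|,\qquad \|U\|_\V\le C\big(\|\nabla U\|+|\ov\mu|\big).
\end{equation}

\subsection{Interpolation and elliptic inequalities}
Besides the Sobolev embeddings, we need the following results (see \cite{Nir,Tru,Gri}).
\begin{itemize}
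\item[$\diamond$] The Ladyzhenskaya and Gagliardo--Nirenberg inequalities:
\begin{align}
\label{L}
\|f\|_{L^4}&\le C\|f\|^{1-\frac d4}\|f\|_{H^1}^{\frac d4}, &&f\in H^1(\Omega),\\
\label{GN}
\|\nabla f\|_{L^4}^2&\le C\|f\|_{L^\infty}\|f\|_{H^2}, &&f\in H^2(\Omega).
\end{align}
\item[$\diamond$] Trudinger's inequality: if $d=2$, then $\int_\Omega\cosh f\,\d x$ is bounded on bounded subsets of $H^1(\Omega)$.
\item[$\diamond$] Regularity for the Laplacian. Let $v\in H^1(\Omega)$ be a weak solution of $-\Delta v=f\in L^2(\Omega)$. Under the boundary condition $v=0$, we have $\|v\|_{H^2}\le C\|f\|$. Under $\partial_{\n}v=\GG\cdot\n$ with $\GG\in H^1(\Omega)^d$, we have $\|v\|_{H^2}\le C(\|f\|+\|\GG\|_{H^1}+\|v\|)$. Under $\partial_{\n}v=0$, we have $\|v\|_{W^{2,p}}\le C_p(\|f\|_{L^p}+\|v\|_{L^p})$ for $2\le p<\infty$.
\end{itemize}

\subsection{Monotonicity, compactness and discrete Gronwall lemma}
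\label{tools}
We also use three standard tools.
\begin{itemize}
\item[$\diamond$] The Browder--Minty theorem \cite[Section II.2]{Sho}: a Lipschitz continuous monotone map $\cA:\V\to\V'$ has a zero if $\langle\cA U,U\rangle>0$ whenever $\|U\|_\V$ is large enough.
\item[$\diamond$] The Aubin--Lions--Simon theorem \cite[Corollary 4]{Sim}: for $d\le3$, a bounded subset of $L^\infty(0,T;H^2(\Omega))\cap H^1(0,T;L^2(\Omega))$ is relatively compact in $C(\ov\Omega\times[0,T])$.
\item[$\diamond$] The discrete Gronwall lemma: if nonnegative numbers satisfy $X_k\le K+\sum_{n=0}^{k-1}\alpha_nX_n$ for $0\le k\le N$, then $X_k\le K\exp\big(\sum_{n=0}^{k-1}\alpha_n\big)$ for $0\le k\le N$.
\end{itemize}

\section{Assumptions and Variational Structure of the System}
\label{S3}

In both dimensions we assume that
\begin{itemize}
\item[(A1)] $S:[-1,1]\to\R$ is Lipschitz continuous, and $L\ge1$ is a Lipschitz constant;
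\item[(A2)] $\Psi$ is given by \eqref{LOG}, so that $F'(s)=\theta\operatorname{artanh}s$ and $F''(s)=\theta/(1-s^2)\ge\theta$;
\item[(A3)] $\vp_0\in H^2(\Omega)$, $|\vp_0|\le1$, $\partial_{\n}\vp_0=0$ on $\partial\Omega$, and $\mu_0:=-\Delta\vp_0+\Psi'(\vp_0)\in H^1(\Omega)$.
\end{itemize}
By (A3), $F'(\vp_0)\in L^2(\Omega)$. Hence $|\vp_0|<1$ a.e.\ and $|\ov{\vp_0}|<1$. For global existence we also require
\begin{equation}
\label{sign}
S(1)\le0\le S(-1).
\end{equation}

\begin{remark}
\label{rem:S}
Condition \eqref{sign} is necessary for global existence for all data. Indeed, every solution satisfies $\ddt\ov\vp=\ov{S(\vp)}\ge S(1)-L(1-\ov\vp)$. If $S(1)>0$ and $\vp_0$ is a constant close to $1$, this forces $\ov\vp>1$ in finite time. The case $S(-1)<0$ is symmetric.

In \cite{GLRS}, $S(s)=-ms+h(s)$ and the hypothesis is printed as $\max|h|<m|\Omega|$. What the mass estimate there uses is $\max|h|<m$, which implies \eqref{sign}. The printed condition also implies \eqref{sign} if $|\Omega|\le1$, but in general it is not sufficient: for $|\Omega|=3$, $m=\frac12$ and $h\equiv1$ one has $\ddt\ov\vp\ge\frac12$. Since \eqref{sign} is necessary, Theorem~\ref{teo:2d} covers every choice of $\Omega$, $m$ and $h$ for which the statement of \cite[Theorem 4.1]{GLRS} is true.
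\end{remark}

For $\psi:\Omega\to[-1,1]$ measurable and $U,V\in\V$, define
\begin{align*}
a_\psi(U,V)&=(\nabla\mu,\nabla\eta)+(\nabla q+\psi\nabla\mu,\nabla r+\psi\nabla\eta),\\
\ell_\psi(V)&=(S(\psi),\eta+r),\qquad J_\psi(U)=\tfrac12a_\psi(U,U)-\ell_\psi(U).
\end{align*}
If $\uu=-\nabla q-\vp\nabla\mu$, then $a_\vp(U,V)=(\nabla\mu-\vp\uu,\nabla\eta)-(\uu,\nabla r)$. Integration by parts thus shows that, for strong solutions, the first three equations of \eqref{CHD} and the boundary conditions on $q$ and $\mu$ are equivalent to this formula for $\uu$ together with
\begin{equation}
\label{weak}
U\in\V,\qquad(\dt\vp,\eta)+a_\vp(U,V)=\ell_\vp(V)\qquad\forall\,V\in\V,
\end{equation}
for a.e.\ $t$. The form $a_\psi$ is symmetric, and for $|\psi|,|\zeta|\le1$ we have
\begin{gather}
\label{coer}
\tfrac13\|\nabla U\|^2\le a_\psi(U,U)\le3\|\nabla U\|^2,\qquad |\ell_\psi(V)|\le C\|V\|,\\
\label{lip}
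|(a_\psi-a_\zeta)(U,V)|\le C\int_\Omega|\psi-\zeta||\nabla U||\nabla V|\,\d x,\qquad
|(\ell_\psi-\ell_\zeta)(V)|\le C\|\psi-\zeta\|\|V\|.
\end{gather}

\begin{lemma}
\label{lem:H2}
Let $\psi\in W^{1,\infty}(\Omega)$ with $|\psi|\le1$, and let $f_1,f_2\in L^2(\Omega)$. If $U\in\V$ satisfies $a_\psi(U,V)=(f_1,\eta)+(f_2,r)$ for all $V\in\V$, then $U\in H^2(\Omega)^2$ and, with $C=C(\Omega)$,
$$
\|U\|_{H^2}\le C\Big(\|f_1\|+\|f_2\|+\big(1+\|\nabla\psi\|_{L^4}^{\frac4{4-d}}\big)\|U\|_\V\Big).
$$
\end{lemma}

\begin{proof}
Put $M=\|f_1\|+\|f_2\|+\||\nabla\psi||\nabla U|\|$, which is finite. Taking $V=(-\psi v,(1+\psi^2)v)$ with $v\in H^1_0(\Omega)$, we obtain the weak form of
\begin{equation}
\label{press}
-\Delta q=(1+\psi^2)f_2-\psi f_1+\nabla\psi\cdot\big((1-\psi^2)\nabla\mu-\psi\nabla q\big).
\end{equation}
Hence $\|q\|_{H^2}\le CM$, and so $\GG=\psi\nabla q/(1+\psi^2)$ satisfies $\|\GG\|_{H^1}\le CM$. Taking $V=(v/(1+\psi^2),0)$ with $v\in H^1(\Omega)$, we obtain
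$$
(\nabla\mu+\GG,\nabla v)=(f,v),\qquad f=\frac{f_1+2\psi\nabla\psi\cdot(\nabla\mu+\GG)}{1+\psi^2},\qquad\|f\|\le CM.
$$
This says that $-\Delta\mu=f+\div\GG$ and $\partial_{\n}\mu=-\GG\cdot\n$. Therefore $\|U\|_{H^2}\le C(M+\|U\|)$. Finally, \eqref{L} gives
$$
\||\nabla\psi||\nabla U|\|\le C\|\nabla\psi\|_{L^4}\|U\|_\V^{1-\frac d4}\|U\|_{H^2}^{\frac d4},
$$
and we absorb the last factor by Young's inequality.
\end{proof}

The last equation of \eqref{CHD} is handled by the next lemma. It is well known (cf.\ \cite{BS,MZ,GGW}), and we include the proof.

\begin{lemma}
\label{lem:R}
For $g\in L^2(\Omega)$ there is a unique $\vp=\cR g\in H^2(\Omega)$ such that $|\vp|<1$ a.e., $\partial_{\n}\vp=0$ and $-\Delta\vp+F'(\vp)=g$. Moreover,
\begin{align}
\label{R1}
&(g_1-g_2,\cR g_1-\cR g_2)\ge\|\nabla(\cR g_1-\cR g_2)\|^2+\theta\|\cR g_1-\cR g_2\|^2,\\
\label{R2}
&\|F'(\vp)\|_{L^p}\le\|g\|_{L^p},\quad\|\vp\|_{W^{2,p}}\le C_p\|g\|_{L^p}\quad\text{if }g\in L^p(\Omega),\ 2\le p<\infty,\\
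\label{R3}
&\|\nabla\vp\|_{L^4}^4\le C\big(1+\|\nabla g\|\|\nabla\vp\|\big)\quad\text{if }g\in H^1(\Omega),\\
\label{R4}
&\tfrac\delta2|\Omega||\ov g|\le(g,\vp-c)+C_\delta\quad\text{if }c\in\R,\ \delta>0,\ |c|\le1-\delta.
\end{align}
In particular, $\cR$ is monotone and Lipschitz on $L^2(\Omega)$, and maps $H^1(\Omega)$ into $W^{2,6}(\Omega)\subset W^{1,\infty}(\Omega)$.
\end{lemma}

\begin{proof}
Inequality \eqref{R1}, and hence uniqueness, follow from $F''\ge\theta$. For $k\ge2$, let $\beta_k\in C^1(\R)$ equal $F'$ on $[-1+\frac1k,1-\frac1k]$ and be affine on either side of this interval. Convex minimization and elliptic regularity give $\vp_k\in H^2(\Omega)$ with $-\Delta\vp_k+\beta_k(\vp_k)=g$ and $\partial_{\n}\vp_k=0$. Testing with $|\beta_k(\vp_k)|^{p-2}\beta_k(\vp_k)$ and, if $g\in H^1(\Omega)$, with $-\Delta\vp_k$, we find
$$
\theta\|\vp_k\|_{L^p}\le\|\beta_k(\vp_k)\|_{L^p}\le\|g\|_{L^p},\qquad\|\Delta\vp_k\|^2\le(\nabla g,\nabla\vp_k).
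$$
By the case $p=2$, a subsequence converges weakly in $H^2(\Omega)$, and uniformly, to some $\vp$. Where $|\vp|\ge1$ we have $|\beta_k(\vp_k)|\to\infty$, so this set is null by Fatou's lemma. Thus $\beta_k(\vp_k)\to F'(\vp)$ a.e., hence weakly in $L^2(\Omega)$, and $\vp$ is the required solution. The above bounds pass to the limit. They give \eqref{R2} and \eqref{R3} by elliptic regularity and \eqref{GN}.

Finally, $F'(s)(s-c)\ge\frac\delta2|F'(s)|$ for $1-\frac\delta2\le|s|<1$, and $F'$ is bounded for $|s|\le1-\frac\delta2$. Since $\ov g=\ov{F'(\vp)}$ and $(g,\vp-c)\ge(F'(\vp),\vp-c)$, we obtain \eqref{R4}.
\end{proof}

\section{Global Well-Posedness in Two Dimensions}
\label{S4}

\begin{theorem}
\label{teo:2d}
Let $d=2$, and assume {\rm(A1)--(A3)} and \eqref{sign}. For every $T>0$, problem \eqref{CHD}--\eqref{bc} has exactly one solution such that $|\vp|<1$ a.e.\ in $\Omega\times(0,T)$ and, for all $p\in[1,\infty)$,
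\begin{align}
\label{regu}
&\uu\in L^\infty(0,T;L^2(\Omega))\cap L^4(0,T;H^1(\Omega)),\\
\label{regq}
&q\in L^\infty(0,T;H^1_0(\Omega))\cap L^4(0,T;H^2(\Omega)),\\
\label{regmu}
&\mu\in L^\infty(0,T;H^1(\Omega))\cap L^4(0,T;H^2(\Omega)),\\
\label{regphi}
&\vp\in L^\infty(0,T;W^{2,p}(\Omega))\cap H^1(0,T;H^1(\Omega)),\qquad\Psi'(\vp)\in L^\infty(0,T;L^p(\Omega)),\\
\label{regpsi}
&\Psi''(\vp)\in L^\infty(0,T;L^p(\Omega)).
\end{align}
The equations and the boundary conditions hold almost everywhere. By uniqueness, the solution is defined for all $t\ge0$.
\end{theorem}

\subsection{Time Discretization and A Priori Estimates}
\label{sub:est}

Up to and including \eqref{UH2} we allow $d\in\{2,3\}$. Let $0<\tau\le\frac1{2L}$ and $N=\lfloor T/\tau\rfloor$. Set $\vp^{-1}=\vp^0=\vp_0$ and $U^0=(\mu^0,q^0)=(\mu_0,0)$. For $1\le n\le N$ we seek $U^n=(\mu^n,q^n)\in\V$ and $\vp^n$ such that, with $D_n=(\vp^n-\vp^{n-1})/\tau$,
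\begin{gather}
\label{s1}
(D_n,\eta)+a_{\vp^{n-1}}(U^n,V)=\ell_{\vp^{n-1}}(V)\qquad\forall\,V\in\V,\\
\label{s2}
\vp^n=\cR(\mu^n+\theta_0\vp^{n-1}).
\end{gather}
Note that $D_0=0$ and that \eqref{s2} also holds for $n=0$, by (A3). We write
$$
J_n=J_{\vp^n},\qquad y_n=1+\|U^n\|_\V,\qquad z_n=\max\{y_n,y_{n-1}\}.
$$
The positive constants $C$ and $\kappa$ may depend on the data and on $T$, but not on $\tau$ or on the step.
\medskip

\noindent
\textbf{Total Mass}.
Suppose that the first $n-1$ steps have been solved, and let $c_n$ be the mean of $\vp^{n-1}+\tau S(\vp^{n-1})$. The choice $V=(1,0)$ shows that any solution of step $n$ has $\ov{\vp^n}=c_n$. By \eqref{sign}, $\pm S(s)\le L(1\mp s)$, so that $1\mp c_n\ge(1-L\tau)(1\mp\ov{\vp^{n-1}})$. Since $1-L\tau\ge\mathrm e^{-2L\tau}$, induction gives
\begin{equation}
\label{mass}
|c_n|\le1-\delta,
\end{equation}
with $\delta=\mathrm e^{-2LT}(1-|\ov{\vp_0}|)$. This is the only use of \eqref{sign}.
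\medskip

\noindent
\textbf{Solvability of the Scheme}.
Let $\psi=\vp^{n-1}$. For $U\in\V$ put $\vp=\cR(\mu+\theta_0\psi)$ and
$$
\langle\cA U,V\rangle=(\vp-\psi,\eta)+\tau a_\psi(U,V)-\tau\ell_\psi(V).
$$
The map $\cA$ is monotone and Lipschitz by Lemma~\ref{lem:R}. Since $|\vp|,|\psi|\le1$, \eqref{R4} and \eqref{mass} yield
\begin{equation}
\label{mean}
\kappa|\ov\mu|\le(\mu,\vp-c_n)+C.
\end{equation}
Using the definition of $c_n$, and then \eqref{poin} and \eqref{coer}, we deduce that
\begin{align*}
\langle\cA U,U\rangle&=(\vp-c_n,\mu)+\tau a_\psi(U,U)-(\psi+\tau S(\psi),\mu-\ov\mu)-\tau(S(\psi),q)\\
&\ge\kappa|\ov\mu|+\tfrac\tau3\|\nabla U\|^2-C(1+\|\nabla U\|).
\end{align*}
This is positive for large $\|U\|_\V$. Hence $\cA$ has a zero $U^n$, which solves step $n$.
\medskip

\noindent
\textbf{Energy Estimate}.
Since $\ov{\vp^n}=c_n$, we have $(\mu^n,\vp^n-c_n)=(\mu^n-\ov{\mu^n},\vp^n)\le C\|\nabla\mu^n\|$. Thus \eqref{mean} gives $y_n\le C(1+\|\nabla U^n\|)$, and by \eqref{coer}
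\begin{equation}
\label{Jlow}
J_{n-1}(U^n)\ge\kappa y_n^2-C.
\end{equation}
By \eqref{s2}, the convexity of $\frac12\|\nabla\vp\|^2+\int_\Omega F(\vp)\,\d x$ and the concavity of $-\frac{\theta_0}2\|\vp\|^2$, followed by \eqref{s1} with $V=U^n$,
$$
E(\vp^n)-E(\vp^{n-1})\le\tau(D_n,\mu^n)\le-\tau J_{n-1}(U^n)\le\tau(C-\kappa y_n^2).
$$
As $\Psi$ is bounded on $[-1,1]$, summation gives
\begin{equation}
\label{EE}
\max_{0\le n\le N}\|\nabla\vp^n\|^2+\tau\sum_{n=0}^Ny_n^2\le C.
\end{equation}

\noindent
\textbf{Higher Order Estimate}.
The choice $V=(D_n,0)$ in \eqref{s1} shows that
\begin{equation}
\label{D}
\|D_n\|^2\le Cy_n\|D_n\|_{H^1}.
\end{equation}
The choice $V=U^n-U^{n-1}$ and the convexity of $J_{n-1}$ show that
$$
(D_n,\mu^n-\mu^{n-1})+J_{n-1}(U^n)\le J_{n-1}(U^{n-1}).
$$
Summing over $1\le n\le k$, where $1\le k\le N$, we obtain
\begin{equation}
\label{sum}
J_{k-1}(U^k)+\sum_{n=1}^k(D_n,\mu^n-\mu^{n-1})\le J_0(U^0)+\sum_{n=1}^{k-1}(J_n-J_{n-1})(U^n).
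\end{equation}
By \eqref{s2} and \eqref{R1}, $(D_n,\mu^n-\mu^{n-1})\ge\tau\|\nabla D_n\|^2-\theta_0\tau(D_n,D_{n-1})$. Hence the sum on the left of \eqref{sum} is at least
$$
\tau\sum_{n=1}^k\Big(\|D_n\|_{H^1}^2-(1+\theta_0)\|D_n\|^2\Big)\ge\frac\tau2\sum_{n=1}^k\|D_n\|_{H^1}^2-C,
$$
where we used \eqref{D} and \eqref{EE}. In view of \eqref{Jlow} and \eqref{lip}, it follows that
\begin{equation}
\label{X}
X_k:=y_k^2+\tau\sum_{n=1}^k\|D_n\|_{H^1}^2\le C+C\tau\sum_{n=1}^{k-1}I_n,\qquad I_n:=\|D_n\|\big(\|\nabla U^n\|_{L^4}^2+y_n\big).
\end{equation}
This trivially holds for $k=0$ too. Next, \eqref{s2}, \eqref{R3} and \eqref{EE} give $\|\nabla\vp^{n-1}\|_{L^4}^4\le Cy_{n-1}$. Applying Lemma~\ref{lem:H2} to \eqref{s1}, we find
\begin{equation}
\label{UH2}
\|U^n\|_{H^2}\le C\Big(\|D_n\|+z_n^{1+\frac1{4-d}}\Big).
\end{equation}

Now let $d=2$. By \eqref{L}, \eqref{UH2} and \eqref{D},
\begin{equation}
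\label{crit2}
I_n\le Cz_n\|D_n\|\big(\|D_n\|+z_n^{3/2}\big)\le C\big(z_n\|D_n\|^2+z_n^4\big)\le C\big(z_n^2\|D_n\|_{H^1}+z_n^4\big).
\end{equation}
We insert this in \eqref{X} and absorb $\|D_n\|_{H^1}$ by Young's inequality, to get
$$
X_k\le C+C\tau\sum_{n=0}^{k-1}y_n^4\le C+C\sum_{n=0}^{k-1}\tau y_n^2X_n.
$$
The discrete Gronwall lemma and \eqref{EE} yield
\begin{equation}
\label{HE}
\max_{0\le k\le N}X_k\le C.
\end{equation}

\subsection{Existence of Strong Solutions}
\label{sub:lim}

Take $\tau=T/N$ and let $N\to\infty$. Let $\widehat\vp_\tau$ be the piecewise affine function of time with $\widehat\vp_\tau(n\tau)=\vp^n$. On $((n-1)\tau,n\tau]$ put $(\vp_\tau,\psi_\tau,U_\tau)=(\vp^n,\vp^{n-1},U^n)$. By \eqref{HE} and \eqref{R2}, $\widehat\vp_\tau$ is bounded in $L^\infty(0,T;H^2(\Omega))\cap H^1(0,T;H^1(\Omega))$, $U_\tau$ is bounded in $L^\infty(0,T;\V)$, and $F'(\vp_\tau)$ is bounded in $L^\infty(0,T;L^2(\Omega))$.

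Along a subsequence, $\widehat\vp_\tau$ and $U_\tau$ converge weakly-$*$ in these spaces to some $\vp$ and $U=(\mu,q)$. By compactness, $\widehat\vp_\tau\to\vp$ in $C(\ov\Omega\times[0,T])$, so $\vp(0)=\vp_0$. Since $\vp_\tau(t)$ and $\psi_\tau(t)$ are values of $\widehat\vp_\tau$ at times within $\tau$ of $t$, they too converge uniformly to $\vp$. Therefore \eqref{s1} passes to the limit and gives \eqref{weak}. By Fatou's lemma $|\vp|<1$ a.e., so $F'(\vp_\tau)\to F'(\vp)$ a.e.\ and weakly in $L^2(\Omega\times(0,T))$. Hence \eqref{s2} gives, for a.e.\ $t$,
$$
\vp=\cR g,\qquad g:=\mu+\theta_0\vp\in L^\infty(0,T;H^1(\Omega)).
$$
This is the last equation of \eqref{CHD} together with $\partial_{\n}\vp=0$.

Now \eqref{R2} yields \eqref{regphi} for every $p$ such that $H^1(\Omega)\subset L^p(\Omega)$; in particular, $\nabla\vp$ is bounded. Applying Lemma~\ref{lem:H2} to \eqref{weak}, and then testing \eqref{weak} with $(\dt\vp,0)$, we obtain
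$$
\|U\|_{H^2}^4\le C\big(1+\|\dt\vp\|^4\big)\le C\big(1+\|\dt\vp\|_{H^1}^2\big)\in L^1(0,T).
$$
This proves \eqref{regq} and \eqref{regmu}, and also \eqref{regu} for $\uu=-\nabla q-\vp\nabla\mu$. Thus we have a strong solution.

It remains to prove \eqref{regpsi}. We have $F''=\theta\cosh^2(F'/\theta)$, and $\cosh^{2p}x\le\cosh(2px)$ by convexity. Applying \eqref{R2} to each term of the power series of $\cosh$, we get
$$
\|F''(\vp)\|_{L^p}^p\le\theta^p\int_\Omega\cosh\frac{2pF'(\vp)}\theta\,\d x\le\theta^p\int_\Omega\cosh\frac{2pg}\theta\,\d x,
$$
which is bounded in time by Trudinger's inequality.

\subsection{Uniqueness of Strong Solutions}
\label{sub:uni}

We allow $d\in\{2,3\}$ and use only \eqref{regq}--\eqref{regphi} with $p=6$. Let $(\vp_i,U_i)$, $i=1,2$, be two solutions with the same initial datum, and set
$$
\vp=\vp_1-\vp_2,\qquad U=(\mu,q)=U_1-U_2,\qquad\chi=(1-\vp_1^2)(1-\vp_2^2).
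$$
The functions $\vp_i$ and $\chi$ are continuous on $\ov\Omega\times[0,T]$ and uniformly Lipschitz in $x$, and $0\le\chi\le1$. For $s$ between $\vp_1$ and $\vp_2$ we have $1-s^2\ge\chi$, whence $\chi|F'(\vp_1)-F'(\vp_2)|\le\theta|\vp|$. Consequently, for all $w\in H^1(\Omega)$,
\begin{equation}
\label{chi}
|(\mu,\chi w)|=\big|(\nabla\vp,\nabla(\chi w))+(\Psi'(\vp_1)-\Psi'(\vp_2),\chi w)\big|\le C\|\vp\|_{H^1}\|w\|_{H^1}.
\end{equation}

For $W=(w,\sigma)$ and $V=(\eta,r)$ in $\V$, define the symmetric form
$$
b_t(W,V)=a_{\vp_1(t)}(W,V)+(\chi(t)w,\eta).
$$
By \eqref{regphi} and Fatou's lemma, $|\vp_i(t)|<1$ a.e.\ in $\Omega$ for \emph{every} $t\in[0,T]$. So the continuous function $\int_\Omega\chi(t)\,\d x$ has a positive minimum. Since $\ov w^{\,2}\int_\Omega\chi\,\d x\le2(\chi w,w)+2\|w-\ov w\|^2$, \eqref{poin} and \eqref{coer} show that $b_t$ is coercive on $\V$, uniformly in $t$. It is also continuous in $t$ in the operator norm. Hence
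$$
b_t(W(t),V)=(\vp(t),\eta)\qquad\forall\,V\in\V
$$
defines $W=(w,\sigma)\in C([0,T];\V)$. Put $Y=(\vp,w)=b_t(W,W)$. By coercivity, by the choice $V=(\vp,0)$, and by Lemma~\ref{lem:H2} with $f_1=\vp-\chi w$ and $f_2=0$, we have respectively
\begin{equation}
\label{W}
\|W\|_\V\le CY^{\frac12}\le C\|\vp\|,\qquad\|\vp\|^2\le C\|\vp\|_{H^1}Y^{\frac12},\qquad\|W\|_{H^2}\le C\|\vp\|.
\end{equation}

The symmetry of the forms gives
$$
Y(t)-Y(s)=\big(\vp(t)-\vp(s),w(t)+w(s)\big)-(b_t-b_s)\big(W(t),W(s)\big).
$$
By \eqref{lip}, H\"older's inequality with exponents $4,4,2$, and \eqref{W}, the last term is at most
$$
C\sum_{i=1}^2\|\vp_i(t)-\vp_i(s)\|_{H^1}\|\vp(t)\|\,Y(s)^{\frac12}
$$
in absolute value. Thus $Y$ is absolutely continuous and, for a.e.\ $t$,
\begin{equation}
\label{Y}
Y'\le2(\dt\vp,w)+C\big(\|\dt\vp_1\|_{H^1}+\|\dt\vp_2\|_{H^1}\big)\|\vp\|Y^{\frac12}.
\end{equation}
We now subtract the two equations \eqref{weak} with $V=W$, and use $b_t(U,W)=(\vp,\mu)$. By \eqref{chi}, \eqref{lip} and \eqref{W},
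\begin{align*}
(\dt\vp,w)+(\mu,\vp)&=(\mu,\chi w)+(a_{\vp_2}-a_{\vp_1})(U_2,W)+(\ell_{\vp_1}-\ell_{\vp_2})(W)\\
&\le C\big(1+\|U_2\|_{H^2}\big)\|\vp\|_{H^1}Y^{\frac12}.
\end{align*}
Moreover, $(\mu,\vp)\ge\|\vp\|_{H^1}^2-(1+\theta_0)\|\vp\|^2$, since $F'$ is increasing. Combining these inequalities with \eqref{W} and \eqref{Y}, we arrive at
$$
\tfrac12Y'+\|\vp\|_{H^1}^2\le\Lambda\|\vp\|_{H^1}Y^{\frac12},\qquad
\Lambda=C\big(1+\|U_2\|_{H^2}+\|\dt\vp_1\|_{H^1}+\|\dt\vp_2\|_{H^1}\big)\in L^2(0,T).
$$
Hence $Y'\le\Lambda^2Y$. As $Y(0)=0$, we get $Y\equiv0$ and so $\vp=0$. Then $\mu=0$ by the last equation of \eqref{CHD}, $q=0$ by \eqref{weak}, and $\uu_1=\uu_2$ by Darcy's law. This completes the proof of Theorem~\ref{teo:2d}.\qed

\section{Local Well-Posedness in Three Dimensions}
\label{S5}

\begin{theorem}
\label{teo:3d}
Let $d=3$, and assume {\rm(A1)--(A3)}. There is $T_0>0$ such that problem \eqref{CHD}--\eqref{bc} has exactly one solution on $(0,T_0)$ with $|\vp|<1$ a.e.\ which satisfies \eqref{regu}--\eqref{regphi} for $T=T_0$ and $p=6$. The equations and the boundary conditions hold almost everywhere.
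\end{theorem}

\begin{remark}
Condition \eqref{sign} is not needed here, so the existence statement contains \cite[Theorem 5.1]{GLRS} as printed. The uniqueness statement answers the question raised in \cite[Remark 5.2]{GLRS}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{teo:3d}]
Let $\delta=\frac12(1-|\ov{\vp_0}|)$, and fix $T>0$ with $T\max|S|\le\delta$. Then \eqref{mass} holds, because $|c_n|\le|\ov{\vp_0}|+n\tau\max|S|$. So the scheme is solvable, and \eqref{D}, \eqref{X} and \eqref{UH2} are valid. In place of \eqref{crit2}, inequalities \eqref{L}, \eqref{UH2} and \eqref{D} now give, for every $\varepsilon>0$,
$$
I_n\le Cz_n^{1/2}\big(\|D_n\|+z_n^2\big)^{5/2}\le C\big(z_n^{7/4}\|D_n\|_{H^1}^{5/4}+z_n^{11/2}\big)\le\varepsilon\|D_n\|_{H^1}^2+C_\varepsilon z_n^6.
$$
For small $\varepsilon$, we deduce from \eqref{X} that
$$
X_k\le K+K\tau\sum_{n=0}^{k-1}X_n^3,\qquad0\le k\le N,
$$
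with $K$ independent of $\tau$. By induction, $X_k\le2K$ as long as $k\tau\le T_0:=\min\{T,(2K)^{-3}\}$. This is \eqref{HE} on $[0,T_0]$. Subsection~\ref{sub:lim}, with $T_0$ in place of $T$ and without its last paragraph, gives existence. Subsection~\ref{sub:uni} gives uniqueness.
\end{proof}

\end{document}
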